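\documentclass[11pt]{amsart}
\usepackage[centering,margin=2.5cm,a4paper]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title[Stability of Kneser Transversals]{A short proof of the stability of Kneser Transversals in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix integers $d\ge\lambda\ge2$ and $k\ge\lambda+2$. A \emph{Kneser transversal} of a finite set $X\subset\R^d$ is a $(d-\lambda)$-plane meeting the convex hull of each $k$-set of $X$. It is \emph{complete} when it passes through $d-\lambda+1$ points of $X$.
\smallskip

Chappelon, Mart\'inez-Sandoval, Montejano, Montejano and Ram\'irez Alfons\'in proved that, for $\lambda=2,3$, any $d+2(k-\lambda)$ points can be slightly perturbed so that all their Kneser transversals are complete. They conjectured the same for $\lambda>3$. We give a short elementary proof, valid for all $\lambda\ge2$. A non-complete transversal can always be enlarged to one of codimension two, and the latter forces a coincidence among three hyperplanes that a generic set avoids.
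\smallskip

The same method extends to every codimension their description of non-complete transversals and their upper bound for the number of points that guarantees a Kneser transversal.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite set $X\subset\R^d$ and positive integers $k$ and $\lambda\le d$. A \emph{Kneser transversal} of $X$ is a $(d-\lambda)$-plane that meets the convex hull of each $k$-element subset, or $k$-set, of $X$. It is \emph{complete} when it passes through $d-\lambda+1$ points of $X$.
\smallskip

Write $m(k,d,\lambda)$ for the largest $n$ such that all $n$-point sets in $\R^d$ have a Kneser transversal. Arocha, Bracho, Montejano and Ram\'irez Alfons\'in \cite{ABMR} defined this function, related it to the chromatic number of Kneser graphs and to the centerpoint theorem, and showed that
\begin{equation}\label{eq:ABMR}
d-\lambda+k+\left\lceil\frac{k}{\lambda}\right\rceil-1\le m(k,d,\lambda)\le d+2(k-\lambda).
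\end{equation}
This paper concerns sets of exactly $d+2(k-\lambda)$ points, the size allowed by the upper bound.
\medskip

Complete transversals are the easier ones to handle, since their existence depends only on the order type of $X$ \cite{CKT}. The \emph{stability theorem} of Chappelon, Mart\'inez-Sandoval, L.~Montejano, L.P.~Montejano and Ram\'irez Alfons\'in \cite[Theorem 2.1]{CMMMR} says that, for $\lambda=2,3$ and $k-\lambda\ge2$, a small perturbation of $d+2(k-\lambda)$ points leaves no other kind. Their proof first classifies the non-complete transversals. For $\lambda=3$ this takes a lemma on planes piercing the triangles of a simplex, a lemma on triple systems and a case analysis. A uniqueness lemma then allows the transversals to be destroyed one at a time. They expected the theorem to hold for $\lambda>3$, by way of a harder classification. We know of no other published proof.
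\medskip

We show that no classification is needed beyond codimension two. Adjoining a point of $X$ to a Kneser transversal produces a Kneser transversal for the parameters $k-1$ and $\lambda-1$, and this change preserves the number $d+2(k-\lambda)$. As long as $\lambda\ge3$, the point can be chosen so that a non-complete transversal stays non-complete. Everything is thus reduced to $\lambda=2$, where the obstruction is the same as for three concurrent lines in the plane.
\smallskip

This reduction (Lemmas~\ref{lem:adjoin} and~\ref{lem:reduce}) is the new ingredient. Counting the points on the two sides of a hyperplane through the transversal goes back to \cite{ABMR}. Lemma~\ref{lem:two} is the easy case $\lambda=2$ of \cite[Theorem 2.5]{CMMMR}, and we reprove it by essentially the original argument. The non-concurrence of three lines also appears as a genericity condition in the work of Pokorn\'y, Laketa and Nagy \cite[Section 3]{PLN}, who prove the related fact that a unique halfspace median of $n\ne4$ generic points in the plane is one of these points.
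\medskip

Section~\ref{sec:stability} contains the whole proof of the stability theorem, for all $\lambda\ge2$ (Theorem~\ref{th:stability}). It quotes no earlier result and does not depend on the later sections.
\smallskip

In Section~\ref{sec:description}, we recover the classification of \cite{CMMMR} and extend it to $\lambda>3$ (Theorem~\ref{th:description}), a case left open there. In Section~\ref{sec:bound}, we do the same for the improvement of the upper bound in \eqref{eq:ABMR} (Theorem~\ref{th:bound}).

\section{Stability}\label{sec:stability}

The following is the main theorem. Its cases $\lambda=2,3$ form \cite[Theorem 2.1]{CMMMR}.

\begin{theorem}\label{th:stability}
Let $d\ge\lambda\ge2$, $k-\lambda\ge2$ and $n=d+2(k-\lambda)$. Given $x_1,\dots,x_n\in\R^d$ and $\epsilon>0$, there is a set $X'=\{x'_1,\dots,x'_n\}$ in general position, with $|x_i-x'_i|<\epsilon$ for all $i$, such that every $(d-\lambda)$-plane meeting the convex hulls of all $k$-sets of $X'$ contains $d-\lambda+1$ points of $X'$.
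\end{theorem}

Put $q=k-\lambda$. In all lemmas, $X$ is a set of $d+2q$ points in general position in $\R^d$. Thus a $j$-plane with $j<d$ contains at most $j+1$ points of $X$, and we call it \emph{complete} if it contains exactly $j+1$. A plane \emph{pierces the $r$-sets} if it meets the convex hull of every $r$-set of $X$. We keep $q$ fixed and let the codimension vary: a \emph{Kneser transversal of codimension $c$} is a $(d-c)$-plane that pierces the $(q+c)$-sets. We write $L_x=\aff(L\cup\{x\})$.

A hyperplane that pierces the $r$-sets has at most $r-1$ points of $X$ on each open side. Since at least $2q$ points of $X$ lie off any hyperplane, we obtain:
\begin{quote}
(H)\quad No hyperplane pierces the $q$-sets. A hyperplane that pierces the $(q+1)$-sets contains $d$ points of $X$ and has $q$ points on each side.
\end{quote}

\begin{lemma}\label{lem:adjoin}
Suppose that a plane $L$ pierces the $r$-sets and misses $\conv T$, where $T\subset X$ and $0<|T|<r$. Then $\aff(L\cup T)$ pierces the $(r-|T|)$-sets. In particular, if $L$ is a Kneser transversal of codimension $c\ge2$ and $x\in X\setminus L$, then $L_x$ is a Kneser transversal of codimension $c-1$.
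\end{lemma}

\begin{proof}
Let $S$ be an $(r-|T|)$-set of $X$. If $S$ meets $T$, there is nothing to prove. Otherwise $S\cup T$ is an $r$-set, so $L$ contains a point $p$ of a segment $[a,b]$ with $a\in\conv T$ and $b\in\conv S$. As $a\notin L$, we have $p\ne a$. Hence $b$ lies on the line through $a$ and $p$, which is contained in $\aff(L\cup T)$.
\end{proof}

The next lemma reduces the problem to codimension two.

\begin{lemma}\label{lem:reduce}
If $L$ is a non-complete plane of codimension $c\ge3$, then $L_x$ is non-complete for some $x\in X\setminus L$.
\end{lemma}

\begin{proof}
Take $x\in X\setminus L$ and $y\in X\setminus L_x$. Then $L_x\cap L_y=L$, which contains at most $d-c$ points of $X$. If $L_x$ and $L_y$ were both complete, their union would contain at least $2(d-c+2)-(d-c)=d-c+4$ points of $X$. This is too many, because the union lies in a plane of dimension $d-c+2<d$.
\end{proof}

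\begin{lemma}\label{lem:two}
A non-complete Kneser transversal $L$ of codimension two contains exactly $d-2$ points of $X$. The other points form $q+1$ disjoint pairs, and the segment joining each pair meets $L$.
\end{lemma}

\begin{proof}
Let $x\in X\setminus L$. By Lemma~\ref{lem:adjoin} and (H), the hyperplane $L_x$ contains $d$ points of $X$, so at least two of them are off $L$. Now $L$ cuts $L_x$ into two open halves. If one half contained a $2$-set $T$ of $X$, then $L_x$ would pierce the $q$-sets by Lemma~\ref{lem:adjoin}, contrary to (H). So each half contains exactly one point of $X$, and $|X\cap L|=d-2$. Distinct hyperplanes through $L$ meet only in $L$, so the resulting pairs partition $X\setminus L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stability}]
For a list $B$ of $d$ points $b_1,\dots,b_d\in\R^d$, consider the affine function
$$
f_B(z)=\det\begin{pmatrix}1&\cdots&1&1\\ b_1&\cdots&b_d&z\end{pmatrix},
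$$
which vanishes on $\aff B$. We choose $X'$ so that
\begin{enumerate}[(i)]
\item $X'$ is in general position, and
\item $f_{A\cup P_1},f_{A\cup P_2},f_{A\cup P_3}$ are linearly independent whenever $A,P_1,P_2,P_3$ are disjoint subsets of $X'$ with $|A|=d-2$ and $|P_i|=2$.
\end{enumerate}
These conditions say that finitely many polynomials in the $dn$ coordinates do not vanish: determinants for (i), and Gram determinants of three coefficient vectors for (ii). None of them is the zero polynomial. This is clear for (i). For (ii), evaluate at $A=\{e_3,\dots,e_d\}$, $P_1=\{0,e_2\}$, $P_2=\{0,e_1\}$, $P_3=\{e_1,e_2\}$, where repeating points is harmless. Up to sign, this gives the independent functions $z_1$, $z_2$ and $1-z_1-\dots-z_d$. So (i) and (ii) hold on a dense open subset of $\R^{dn}$, and we can arrange that $|x_i-x'_i|<\epsilon$ for all $i$.

Suppose that $X'$ has a non-complete Kneser transversal of codimension $\lambda$. Applying Lemmas~\ref{lem:adjoin} and~\ref{lem:reduce} a total of $\lambda-2$ times, we obtain a non-complete Kneser transversal $L$ of codimension two. Let $A=X'\cap L$, and let $P_1,P_2,P_3$ be three of the $q+1\ge3$ pairs given by Lemma~\ref{lem:two}. Each $A\cup P_i$ spans a hyperplane containing $L$, so each $f_{A\cup P_i}$ vanishes on $L$. But the affine functions vanishing on $L$ form a space of dimension two. This contradicts (ii).
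\end{proof}

The hypothesis $k-\lambda\ge2$ cannot be dropped. For $d=\lambda=2$ and $k=3$, the crossing point of the diagonals of a convex quadrilateral is a non-complete Kneser transversal, and it survives small perturbations.

\section{Non-complete Kneser transversals}\label{sec:description}

Although stability no longer depends on it, the description of non-complete transversals is of independent interest. For $\lambda=2,3$, the next result is \cite[Theorem 2.5]{CMMMR}.

\begin{theorem}\label{th:description}
Let $d\ge\lambda\ge2$ and $k-\lambda\ge2$, and let $X$ consist of $d+2(k-\lambda)$ points in general position in $\R^d$. If a non-complete $(d-\lambda)$-plane $L$ pierces the $k$-sets, then $|X\cap L|=d-2(\lambda-1)$. Moreover, $X\setminus L$ splits into $k-1$ pairs, and the segment joining each pair meets $L$.
\end{theorem}

We need one more consequence of Lemma~\ref{lem:adjoin}.

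\begin{lemma}\label{lem:local}
Let $L$ be a Kneser transversal of codimension $c$, and let $F\supset L$ be a plane of dimension $\dim L+j$, where $1\le j<c$. Then $L$ meets the convex hull of any $j+1$ points of $X\cap F$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:adjoin}, the plane $F$ of codimension $c-j$ pierces the $(q+c-j-1)$-sets. Adjoin $c-j-1$ points of $X$ in turn, each outside the current plane. By the same lemma, the resulting hyperplane pierces the $q$-sets, contrary to (H).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:description}]
We use induction on $\lambda$, with $q$ fixed. The case $\lambda=2$ is Lemma~\ref{lem:two}, so let $\lambda\ge3$.

Let $x\in X\setminus L$. By Lemma~\ref{lem:local} with $j=1$, any two points of $X$ in $L_x\setminus L$ lie on opposite sides of $L$ in $L_x$. So $L_x\setminus L$ contains at most one point of $X$ besides $x$. If there is one, we call it the \emph{partner} of $x$. Being partners is mutual, and the segment joining two partners meets $L$. Let $S$ be the set of points of $X\setminus L$ without a partner.

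Suppose that $S=\emptyset$. By Lemma~\ref{lem:reduce}, some $L_x$ is non-complete. By induction it contains $d-2(\lambda-2)$ points of $X$. Exactly two of them are off $L$, and the theorem follows. It remains to rule out $S\ne\emptyset$.
\medskip

\emph{First step: if $S\neq\emptyset$, then $|S|\ge5$.} For $x\in S$, the plane $L_x$ contains only one more point of $X$ than $L$ does, so it is non-complete. By induction,
$$
|X\cap L|=d-2\lambda+3,\qquad\text{and hence}\qquad |X\setminus L|=2q+2\lambda-3.
$$
There are at most $\lambda-2$ pairs of partners, since $L$ and $\lambda-1$ such pairs would lie in a hyperplane containing at least $d+1$ points of $X$. Therefore $|S|\ge2q+1\ge5$.
\medskip

\emph{Second step: $|S|\le4$.} Take distinct $x,y\in S$ and put $F=\aff(L\cup\{x,y\})$, a plane of dimension $\dim L+2$. The induction hypothesis for $L_x$ pairs $y$ with a point $z$ of $F\setminus L_x$. By Lemma~\ref{lem:local}, applied to $L_x$ with $j=1$, there is no third point of $X$ in $F\setminus L_x$. Thus
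$$
X\cap(F\setminus L)=\{x,y,z\}.
$$
A partner of $z$ would have to be $x$ or $y$, so $z\in S$. Consequently any two of $x,y,z$ span $F$ together with $L$, and every $2$-set of $S$ lies in exactly one triple obtained in this way. By Lemma~\ref{lem:local} with $j=2$, the convex hull of each triple meets $L$.

Choose a hyperplane containing $L$ and avoiding $S$. No triple lies on one side of it, so it separates exactly two of the three $2$-sets in each triple. Writing $s=|S|$, it therefore separates $\frac23\binom s2$ of the $2$-sets of $S$. No hyperplane separates more than $s^2/4$ of them. So $s(s-1)/3\le s^2/4$, that is, $s\le4$.
\medskip

The two steps together show that $S=\emptyset$.
\end{proof}

The last count is the classical reason why a Steiner triple system on more than three points cannot be $2$-coloured. A similar count is used in \cite[Lemma 2.4]{CMMMR}.

\section{Bounds for $m(k,d,\lambda)$ when $\lambda\ge2$}\label{sec:bound}

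The bound below was obtained in \cite[Theorem 3.1]{CMMMR} for $\lambda=2,3$ and $d\ge2(\lambda-1)$, by perturbing points on the moment curve. We follow that plan, with a direct argument in place of the estimate for cyclic polytopes from \cite{CKT}.

\begin{theorem}\label{th:bound}
If $k-\lambda\ge2$ and $2\le\lambda\le d\le2(k-2)$, then
$$
m(k,d,\lambda)<d+2(k-\lambda).
$$
\end{theorem}

\begin{proof}
Let $n=d+2q$ and $x_t=(t,t^2,\dots,t^d)$ for $t\in[n]=\{1,\dots,n\}$. For $I\subset[n]$, put $p_I(t)=\prod_{i\in I}(t-i)$. When $|I|=d$, the hyperplane through the points indexed by $I$ splits the other points $x_t$ according to the sign of $p_I(t)$. This remains true for the set $X'$ of Theorem~\ref{th:stability} if $\epsilon$ is small enough. We show that $X'$ has no Kneser transversal of codimension $\lambda$. The same then holds for every set containing $X'$, which proves the bound.

Such a transversal would be complete, and so spanned by the points indexed by a set $A$ of size $d-\lambda+1$. Adjoining $\lambda-1$ further points and using Lemma~\ref{lem:adjoin} and (H), we see that for every $d$-set $I\supset A$, the polynomial $p_I$ is positive at exactly $q$ elements of $[n]$.

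Since $d\le2(k-2)$, we have $n-|A|=2k-\lambda-1\ge|A|+2$. Hence two consecutive indices $j,j+1$ lie outside $A$. Extend $A$ to a $(d-1)$-set $B\subset[n]\setminus\{j,j+1\}$. The polynomials $p_{B\cup\{j\}}$ and $p_{B\cup\{j+1\}}$ have the same sign at every integer other than $j$ and $j+1$. At these two integers their values are
$$
\bigl(0,\,p_B(j+1)\bigr)\qquad\text{and}\qquad\bigl(-p_B(j),\,0\bigr),
$$
respectively. As $p_B(j)$ and $p_B(j+1)$ are nonzero and of the same sign, the numbers of positive values on $[n]$ differ by one. They cannot both equal $q$.
\end{proof}

For $k=\lambda+2$, this matches the lower bound in \eqref{eq:ABMR}. Thus $m(\lambda+2,d,\lambda)=d+3$ whenever $2\le\lambda\le d\le2\lambda$.

\begin{thebibliography}{9}

\bibitem{ABMR} J.L. Arocha, J. Bracho, L. Montejano and J.L. Ram\'irez Alfons\'in, Transversals to the convex hulls of all $k$-sets of discrete subsets of $\R^n$, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 197--207.

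\bibitem{CKT} J. Chappelon, L. Mart\'inez-Sandoval, L. Montejano, L.P. Montejano and J.L. Ram\'irez Alfons\'in, Complete Kneser transversals, \emph{Adv. Appl. Math.} \textbf{82} (2017), 83--101.

\bibitem{CMMMR} J. Chappelon, L. Mart\'inez-Sandoval, L. Montejano, L.P. Montejano and J.L. Ram\'irez Alfons\'in, Codimension two and three Kneser transversals, arXiv:1601.00421 (2016). Numbering refers to the version dated November 14, 2017.

\bibitem{PLN} D. Pokorn\'y, P. Laketa and S. Nagy, Another look at halfspace depth: flag halfspaces with applications, arXiv:2209.11445 (2022).

\end{thebibliography}

\end{document}
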